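\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Sums of Kloosterman sums of half integral weight]
{A direct proof of Dunn's bound for sums of Kloosterman sums of half integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
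Let $\chi$ be the multiplier of the Dedekind eta function. For $m>0>n$, Dunn gave a uniform bound for
\[
\sum_{c\leq x}\frac{S(m,n,c,\chi)}{c}
\]
in which the exponent of $|mn|$ is less than $1/4$. We prove it directly, with a slightly smaller exponent and no divisibility hypothesis. The argument needs only one estimate for the coefficients of Maass cusp forms, which we derive for all indices from Bessel's inequality in negative weight. Hecke operators, the Shimura lift, the Kim--Sarnak bound and uniform asymptotics of Bessel functions are not used.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $e(x):=\exp(2\pi ix)$ and $\tilde m:=m-\frac{23}{24}$. The multiplier $\chi$ of the Dedekind eta function gives rise to the Kloosterman sums
\begin{equation}\label{def}
S(m,n,c,\chi):=\sum_{\substack{0\leq a,d<c\\ \gamma=\mat abcd\in\mathrm{SL}_2(\Z)}}
\overline{\chi}(\gamma)\,e\Big(\frac{\tilde ma+\tilde nd}{c}\Big).
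\end{equation}
Their averages over $c$ control the tail of Rademacher's series for the partition function.

For ordinary Kloosterman sums and $m,n>0$, Kuznetsov \cite{Ku} bounded $\sum_{c\leq x}S(m,n,c)/c$ by $O_{m,n}(x^{1/6}\log^{1/3}x)$, and Sarnak and Tsimerman \cite{ST} gave a version uniform in $m$ and $n$. Ahlgren and Andersen \cite[Theorem~1.3]{AA} treated the sums \eqref{def} with $m>0>n$, and obtained
\[
\sum_{c\leq x}\frac{S(m,n,c,\chi)}{c}\ll_\eps\big(x^{\frac16}+|mn|^{\frac14}\big)|mn|^\eps\log x.
\]
At $x=|mn|^{1/2}$ this is no better than summing absolute values. Dunn \cite[Theorem~1.1]{Dn} saved a power of $|mn|$. Assuming that neither $5^4$ nor $7^4$ divides $24n-23$, he showed that
\begin{equation}\label{dunn}
\sum_{c\leq x}\frac{S(m,n,c,\chi)}{c}\ll_\eps
\Big(x^{\frac16}+\frac{m^{\frac14}+|n|^{\frac14}}{|mn|^{\frac1{308}}}+|mn|^{\frac{19}{77}}\Big)|mn|^\eps\log^3x.
\end{equation}
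Our purpose is to give a simpler proof of \eqref{dunn}. Since $\frac{67}{272}<\frac{19}{77}$, it is contained in the following result.

\begin{theorem}\label{main}
For all integers $m>0$ and $n<0$, and all $x\geq2$,
\[
\sum_{c\leq x}\frac{S(m,n,c,\chi)}{c}\ll_\eps\big(x^{\frac16}+|mn|^{\frac{67}{272}}\big)|mn|^\eps\log^2x.
\]
\end{theorem}

Smaller exponents are known, with $x^\eps$ in place of the logarithms. Sun \cite{Su}, building on Ahlgren and Dunn \cite{AD}, reached $143/588$ for a wide class of multipliers. For $m=1$, Andersen and Wu \cite{AW} reached $2/9$ through a Waldspurger formula and subconvexity.

Like the earlier proofs, ours starts from Kuznetsov's formula. To estimate its spectral side, Dunn combines three bounds for Fourier coefficients: the mean value theorems of \cite{AA} and \cite{And}, and an averaged form \cite[Theorem~8.1]{AA} of the theorems of Iwaniec \cite{I1} and Duke \cite{Du}. Square factors of the indices are handled by Hecke theory, a Shimura lift and the Kim--Sarnak bound \cite[Appendix~2]{Ki}. The argument also needs the $K$-Bessel function in its transitional range \cite[Section~6]{AA}.

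We use none of these results. Apart from Kuznetsov's formula and standard facts about Maass forms, our inputs are Sali\'e's evaluation, Weil's bound and the P\'olya--Vinogradov inequality. The three coefficient bounds are replaced by Proposition~\ref{mve}, which is proved in full.

The arithmetic in that proof follows Iwaniec \cite{I1}. The average over prime levels, the factorization of the Kloosterman sums, and the two ranges in Lemma~\ref{fractions} are his ideas. We simplify the argument around them in two ways.

First, we apply Bessel's inequality to compactly supported Poincar\'e series. (Inner products of Poincar\'e series are a classical tool here; see \cite{Ku,GS}.) Thus at the auxiliary levels there are no Eisenstein series or holomorphic forms to estimate. The sums of Kloosterman sums that arise are finite, and their weights are bounded independently of the spectral parameter.

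Second, we work in negative weight. If the index is a square, or a small multiple of one, principal characters produce main terms in Iwaniec's sums. Earlier work deals with square factors prime to the level through the Shimura lift \cite{AA,Dn,Wa}. We keep the main terms and show that in weights $-\frac12$ and $-\frac32$ they vanish, by the mean value property of a holomorphic function (Lemma~\ref{vanish}). All indices can then be treated alike. We know of no earlier use of this observation.

Sections~\ref{pre} and~\ref{kuzsec} contain the background and Kuznetsov's formula. The arithmetic is in Section~\ref{salsec}, and the coefficient estimate is in Section~\ref{coefsec}. Section~\ref{mainsec} deduces Theorem~\ref{main} by the dyadic argument of \cite{ST,AA,Dn}.

\section{Preliminaries}\label{pre}

Implied constants may depend on $\eps>0$, whose value can change between occurrences. We write $\tau$ for the divisor function, and $q\mid D^\infty$ if every prime factor of $q$ divides $D$. The Euler product gives $\sum_{q\mid D^\infty}q^{-\delta}\ll_\delta D^\eps$ for $\delta>0$. In particular there are $O((DX)^\eps)$ such $q$ up to $X$.

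\subsection*{Exponential sums}
Let $\epsilon_s=1$ or $i$ according as $s\equiv1$ or $3\pmod4$. For $(s,2AB)=1$, Sali\'e's evaluation \cite[Chapter~12]{IK} is
\begin{equation}\label{salie}
\sum_{d\bmod s}\leg ds e\Big(\frac{A\bar d+Bd}{s}\Big)
=\epsilon_s\sqrt s\,\leg Bs\sum_{y^2\equiv AB\ (s)}e\Big(\frac{2y}{s}\Big).
\end{equation}
The last sum is real and has at most $\tau(s)$ terms. Let $I$ be an interval. Completion and Weil's bound for ordinary Kloosterman sums give
\begin{equation}\label{weil}
\sum_{\substack{a\in I\\(a,Q)=1}}e\Big(\frac{h\bar a}{Q}\Big)\ll(h,Q)\Big(\frac{|I|}{Q}+Q^{\frac12+\eps}\Big).
\end{equation}
For every Dirichlet character $\xi$ modulo $Q$ we have
\begin{equation}\label{pv}
\sum_{a\in I}\xi(a)=\frac{|I|}{Q}\sum_{a\bmod Q}\xi(a)+O\big(Q^{\frac12+\eps}\big),
\end{equation}
by M\"obius inversion if $\xi$ is principal and by P\'olya--Vinogradov otherwise.

We need two properties of $\chi$ from \cite[Section~2.2]{AA}. If $c>0$, then $\chi(\gamma)$ equals $(\frac dc)$ for odd $c$, and $(\frac cd)$ for even $c$, times a root of unity that depends only on $\gamma$ modulo $24$. Also,
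\begin{equation}\label{level}
\chi\mat a{24b}{c/24}d=\leg cd\qquad\text{for }\mat abcd\in\Gamma_0(576)\text{ with }d\equiv1\pmod{12}.
\end{equation}
The next lemma is the usual trivial bound (compare \cite[Proposition~2.1]{AA}).

\begin{lemma}\label{trivial}
If $mn\neq0$, $x\geq1$ and $0<T\leq x$, then
\[
\sum_{x<c\leq x+T}\frac{|S(m,n,c,\chi)|}{c}\ll|mn|^\eps\big(Tx^{-\frac12}+x^{\frac16}\big)\log2x.
\]
\end{lemma}

\begin{proof}
Let $D:=6|(24m-23)(24n-23)|$ and write $c=qs$ with $q\mid D^\infty$ and $(s,D)=1$. The summand in \eqref{def} has period $c$ in $a$ and in $d$, so we may sum both modulo $24c$ and divide by $24^2$. By quadratic reciprocity, $\chi(\gamma)$ is $(\frac ds)$ times a function of $a$ and $d$ modulo $24q$. The Chinese remainder theorem therefore splits $S(m,n,c,\chi)$ into a factor of size at most $q$ and a sum \eqref{salie}. Hence $|S(m,n,c,\chi)|/c\leq\tau(s)s^{-1/2}$. By Dirichlet's divisor estimate, each $q\leq2x$ contributes
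\[
\ll(q/x)^{\frac12}\big(Tq^{-1}\log2x+(x/q)^{\frac12}\big)\ll T(qx)^{-\frac12}\log2x+(x/q)^{\frac16}.
\]
Now sum over $q\mid D^\infty$.
\end{proof}

\subsection*{Maass forms}
The following facts are in \cite[Section~2]{AA}. Write $z=x+iy$ and $j(\gamma,z):=e^{i\arg(cz+d)}$. A function $f$ has weight $k$ and multiplier $\chi$ if $f(\gamma z)=\chi(\gamma)j(\gamma,z)^kf(z)$ for $\gamma\in\mathrm{SL}_2(\Z)$. Inner products are taken with respect to $y^{-2}dx\,dy$. In weight $\frac12$ the spectrum of the Laplacian is discrete, and there is an orthonormal basis of cusp forms
\[
u_j(z)=\sum_{n\in\Z}\rho_j(n)W_{\frac{\sgn\tilde n}4,ir_j}(4\pi|\tilde n|y)e(\tilde nx),\qquad j\geq0,
\]
with eigenvalues $\frac3{16}=\lambda_0<\lambda_1\leq\cdots$, where $\lambda_j=\frac14+r_j^2$. The form $u_0$ is a multiple of $y^{1/4}\eta(z)$, so $\rho_0(n)=0$ for $n<0$.

The operators $\mathcal R_k:=\frac k2+iy\partial_x+y\partial_y$ and $\mathcal L_k:=\frac k2+iy\partial_x-y\partial_y$ raise and lower the weight by $2$. They preserve eigenvalues and the orthogonality of eigenforms. For a cusp form $v$ of norm $1$ and eigenvalue $\lambda$,
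\begin{equation}\label{norms}
\|\mathcal R_kv\|^2=\lambda+\tfrac k2\big(1+\tfrac k2\big),\qquad
\|\mathcal L_kv\|^2=\lambda-\tfrac k2\big(1-\tfrac k2\big).
\end{equation}
So the forms $u_j^-:=-(r_j^2+\frac1{16})^{-1/2}\mathcal L_{1/2}u_j$ with $j\geq1$ are orthonormal of weight $-\frac32$. For $n>0$, the coefficient of $e(\tilde nx)$ in $u_j^-$ is
\begin{equation}\label{lower}
\big(r_j^2+\tfrac1{16}\big)^{\frac12}\rho_j(n)W_{-\frac34,ir_j}(4\pi\tilde ny).
\end{equation}

The next lemma is weaker than \cite[Corollary~5.3]{AA}, which is proved with a Shimura lift. Roelcke's argument for weight zero (see \cite[Chapter~11]{I2}) adapts to give it directly.

\begin{lemma}\label{gap}
We have $\lambda_1>\frac14$. Thus we may take $r_j\geq r_1>0$ for $j\geq1$.
\end{lemma}

\begin{proof}
Let $v:=u_1^-$ and $y\geq y_0:=\sqrt3/2$. To a Fourier term $f(y)e(\tilde nx)$ of $v$, apply $\mathcal R_{-3/2}$ if $\tilde n>0$ and $-\mathcal L_{-3/2}$ if $\tilde n<0$. In both cases $f$ becomes $yf'-\vartheta f$, where $\vartheta:=|2\pi\tilde ny+\frac34|$. We have $\vartheta-\frac12>0.47$ in the first case and $\vartheta-\frac12>3.9$ in the second. Integration by parts gives
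\[
\Re\int_{y_0}^\infty(\vartheta f-yf')\bar f\,\frac{dy}{y^2}\geq\int_{y_0}^\infty\big(\vartheta-\tfrac12\big)|f|^2\frac{dy}{y^2}.
\]
The strip $|x|\leq\frac12$, $y\geq y_0$ contains one fundamental domain and is covered by two. So Cauchy--Schwarz, Parseval and \eqref{norms} yield
\[
1\leq\frac{2\|\mathcal R_{-3/2}v\|^2}{0.47^2}+\frac{2\|\mathcal L_{-3/2}v\|^2}{3.9^2}
=\frac{2(\lambda_1-\frac3{16})}{0.47^2}+\frac{2(\lambda_1+\frac{21}{16})}{3.9^2}.
\]
The right side is less than $0.8$ if $\lambda_1\leq\frac14$.
\end{proof}

\section{Kuznetsov formula}\label{kuzsec}

Let $m>0>n$, and let $\phi$ be smooth with compact support in $(0,\infty)$. Kuznetsov's formula for $\chi$, due to Ahlgren and Andersen \cite[Theorem~4.1]{AA}, reads
\begin{equation}\label{kuz}
\sum_{c\geq1}\frac{S(m,n,c,\chi)}{c}\phi\Big(\frac{4\pi\sqrt{\tilde m|\tilde n|}}{c}\Big)
=8\sqrt i\sqrt{\tilde m|\tilde n|}\sum_{j\geq1}\frac{\overline{\rho_j(m)}\rho_j(n)}{\ch(\pi r_j)}\check\phi(r_j),
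\end{equation}
where $\check\phi(r):=\ch(\pi r)\int_0^\infty K_{2ir}(y)\phi(y)\,dy/y$. We have omitted the term $j=0$, which vanishes.

Given $U\geq1$, choose a smooth $V:\R\to[0,1]$ supported in $[1,2]$ and equal to $1$ on $[1+\frac1{3U},2-\frac1{3U}]$, with $\int|V'|\ll1$ and $\int|V''|\ll U$. A crude bound for the transform will be enough.

\begin{lemma}\label{transform}
Let $Z>0$ and $\phi(y):=V(Z/y)$. For $r\geq r_1$,
\[
\check\phi(r)\ll\big(1+Z^{\frac32}\big)r^{-\frac32}\min(1,U/r).
\]
\end{lemma}

\begin{proof}
Let $w=\sigma+it$ with $|\sigma|\leq2$. Integrating by parts at most twice,
\[
\tilde V(w):=\int_0^\infty V(y)y^{w-1}dy\ll\Lambda(t):=(1+|t|)^{-1}(1+|t|/U)^{-1}.
\]
The Mellin--Barnes integral for $K_{2ir}$ \cite[Section~10.32]{DL} gives
\[
\check\phi(r)=\frac{\ch(\pi r)}{8\pi i}\int_{(1)}\Gamma\Big(\frac w2+ir\Big)\Gamma\Big(\frac w2-ir\Big)\Big(\frac2Z\Big)^w\tilde V(w)\,dw.
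\]
Move the contour to $\sigma=-\frac32$. By Stirling's formula the poles $w=\pm2ir$ contribute $O(r^{-1/2}\Lambda(r))$, and the new line contributes
\[
\ll Z^{\frac32}\int_\R\frac{\Lambda(t)\,dt}{(1+|t+2r|)^{5/4}(1+|t-2r|)^{5/4}}.
\]
The part $|t|>r$ of this integral is $O(r^{-5/4}\Lambda(r))$. For $|t|\leq r$ we have $\Lambda(t)\ll r^2(1+|t|)^{-2}\Lambda(r)$, so this part is $O(r^{-1/2}\Lambda(r))$.
\end{proof}

\section{Bound for sums of Sali\'e sums}\label{salsec}

Let $N\geq1$ be any integer, let $\ell\in\{1,2\}$, and put $k:=\frac12-\ell$. Fix a nonzero smooth function $\psi\geq0$ supported in $[1,2]$. For $u\in\R$ put $\Psi_u(y):=\psi(e^uy)\psi(e^{-u}y)$. This is supported in $[1,2]$, and is identically zero for $|u|\geq1$. For $576\mid c$, $Y\geq1$ and integers $h\geq1$, define
\begin{align*}
K(c)&:=2\Re\bigg(e^{-\pi ik/2}\sum_{\substack{d\bmod c\\ d\equiv1\ (12)}}\leg cd e\Big(\frac{N(d+\bar d)}{c}\Big)\bigg),\\
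g_{u,Y}(x)&:=\int_0^\pi\Psi_u\Big(\frac{x\sin\theta}{Y}\Big)e^{-ix\ch u\cos\theta-ik(\theta-\pi/2)}\frac{d\theta}{\sin\theta},\\
\mathcal S_h(u,Y)&:=\sum_{\substack{c>0\\576h\mid c}}\frac{K(c)}{c}\,g_{u,Y}\Big(\frac{4\pi N}{c}\Big).
\end{align*}
These sums will appear in the norm of a Poincar\'e series. The function $g_{u,Y}$ is even in $u$, real (replace $\theta$ by $\pi-\theta$), and zero for $x\leq Y$. Its integrand is supported on a set of measure $O(Y/x)$ on which $\sin\theta\geq Y/x$. Hence $g_{u,Y}$ and $g_{u,Y}'$ are uniformly bounded.

Put $P:=N^{2/17}$, and let $\mathcal P$ be the set of primes $P<p\leq2P$ with $p\nmid6N$.

\begin{prop}\label{cancel}
Uniformly for $u\in\R$ and $Y\geq1$,
\[
\mathcal S_1(u,Y)\ll Y^{-\frac12}N^{\frac12+\eps}\qquad\text{and}\qquad
\sum_{p\in\mathcal P}\mathcal S_p(u,1)\ll N^{\frac8{17}+\eps}.
\]
\end{prop}

We prepare two lemmas. The first is the reason for taking $k$ negative.

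\begin{lemma}\label{vanish}
The integral $J:=\int_0^\infty g_{u,1}(x)e^{ix}x^{-3/2}dx$ satisfies $\Re(i^\ell J)=0$.
\end{lemma}

\begin{proof}
The substitution $y=x\sin\theta$ gives the absolutely convergent integral
\[
J=\int_1^2\frac{\Psi_u(y)}{y^{3/2}}\int_0^\pi\exp\Big(iy\,\frac{1-\ch u\cos\theta}{\sin\theta}\Big)\frac{e^{-ik(\theta-\pi/2)}}{\sqrt{\sin\theta}}\,d\theta\,dy.
\]
For $w=e^{i\theta}$ we have $\frac{1+w}{1-w}=i\cot\frac\theta2$ and $1-w^2=2e^{i(\theta-\pi/2)}\sin\theta$. So the inner integrand is $\sqrt2\,i^{-\ell}H(e^{i\theta})$, where
\[
H(w):=\frac{w^\ell}{\sqrt{1-w^2}}\exp\Big(-y\sh^2\Big(\frac u2\Big)\frac{1+w}{1-w}-y\ch^2\Big(\frac u2\Big)\frac{1-w}{1+w}\Big).
\]
In the unit disc $H$ is holomorphic, $H(\bar w)=\overline{H(w)}$, and $|H(w)|\leq|1-w^2|^{-1/2}$. The mean value property and dominated convergence give $\Re\int_0^\pi H(e^{i\theta})\,d\theta=\pi H(0)=0$.
\end{proof}

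In weight $\frac12$ we would have $\ell=0$ and $H(0)\neq0$. This reflects the presence of $\eta$, whose coefficients at squares are large.

Let $\omega(s)$ be the number of primes in $\mathcal P$ that divide $s$.

\begin{lemma}\label{fractions}
Suppose that $576\mid q\mid(6N)^\infty$ and $q\leq4\pi N$. Let $G$ be a function on $(\Z/q\Z)^\times$ with $|G|\leq2$ and $G(-s)=(-1)^\ell\overline{G(s)}$. Put
\[
A(t):=\sum_{\substack{a>b\geq1,\ ab\leq t\\(a,b)=(ab,6N)=1}}\omega(ab)\leg{Nq}{ab}G(ab)\,e\Big(-\frac{4N\overline{qa}}{b}\Big).
\]
There is a number $\mu\in i^\ell\R$ with $\mu\ll N^\eps$ such that
\[
A(t)=\mu t+O\big(qtN^{-\frac1{17}+\eps}\big)\qquad\text{for }N^{\frac{16}{17}}\leq t\leq N.
\]
\end{lemma}

\begin{proof}
Note that $(\frac{Nq}{\cdot})$ is an even character modulo $Nq$. By Parseval, a bounded function on $(\Z/Q\Z)^\times$ is a linear combination of characters whose coefficients have absolute sum $O(\sqrt Q)$.

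\emph{The terms with $b\leq P$.} Here $\omega(ab)=\omega(a)$. For fixed $b$, regard the summand as a periodic function of $a\in\Z$, equal to zero unless $(a,b)=(ab,6N)=1$. Let $\mu_b$ be its mean. Then $\mu_b\ll\sum_{p\in\mathcal P}1/p\ll1$. Replacing $a$ by $-a$ shows that $\mu_b=(-1)^\ell\overline{\mu_b}$, so $\mu_b\in i^\ell\R$.

Now write $\omega(a)$ as a sum over $p\in\mathcal P$ with $a=p\alpha$. For each $p$ we have to sum $(\frac{Nq}{\alpha})$, times a bounded function on $(\Z/qb\Z)^\times$, over an interval. Expand that function in characters and apply \eqref{pv} with $Q=Nqb$. The sum over $b<a\leq t/b$ is then
\[
\mu_b(t/b-b)+O\big(PqbN^{\frac12+\eps}\big).
\]
Put $\mu:=\sum_{b\leq P}\mu_b/b$. These terms total $\mu t+O(qP^3N^{1/2+\eps})$, and $P^3N^{1/2}\leq N^{15/17}\leq tN^{-1/17}$.

\emph{The terms with $b>P$.} At the cost of a factor $\sqrt q$, replace $(\frac{Nq}{\cdot})G$ by a Dirichlet character $\xi$. Write $\omega(ab)$ as a sum over $p$. This gives two sums: $B_1$, in which $(a,b)=(p\alpha,\beta)$, and $B_2$, in which $(a,b)=(\alpha,p\beta)$. In both, $\xi(ab)=\xi(p)\xi(\alpha\beta)$ and $\alpha\beta\leq t/P$. Apply Cauchy--Schwarz in $(\alpha,\beta)$, keeping $p$ inside the square. Estimating the diagonal $p_1=p_2$ trivially, we get
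\begin{equation}\label{cauchy}
|B_i|^2\ll\frac{tN^\eps}{P}\bigg(t+\sum_{p_1\neq p_2}\sum_\beta\Big|\sum_\alpha e\Big(\frac{h\bar\alpha}{Q}\Big)\Big|\bigg).
\end{equation}
Here $(\beta,6N)=1$, and
\begin{align*}
Q&=\beta,&h&\equiv4N(p_1-p_2)\overline{qp_1p_2},&&P<\beta\leq\sqrt t,\ \ (\beta,p_1p_2)=1&&\text{for }B_1,\\
Q&=p_1p_2\beta,&h&\equiv4N(p_1-p_2)\bar q,&&\beta\leq\sqrt t/P&&\text{for }B_2.
\end{align*}
In each case $\alpha$ runs over the integers prime to $6NQ$ in an interval of length at most $t/(P\beta)$. Also $Q>P$ and $(h,Q)=(p_1-p_2,\beta)$. Remove the condition $(\alpha,6N)=1$ by M\"obius inversion and apply \eqref{weil}. Since $\sum_{\beta\leq y}(p_1-p_2,\beta)\ll yN^\eps$, the sum over $\beta$ in \eqref{cauchy} is
\[
\ll N^\eps\sum_\beta(p_1-p_2,\beta)\Big(\frac{t}{P^2\beta}+Q^{\frac12}\Big)
\ll N^\eps\Big(\frac t{P^2}+t^{\frac34}\Big)\ll\frac{tN^\eps}{P^2},
\]
where we used $t\geq P^8$. Hence $B_i\ll tP^{-1/2}N^\eps=tN^{-1/17+\eps}$.
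\end{proof}

\begin{proof}[Proof of Proposition~\ref{cancel}]
Write $c=qs$ with $576\mid q\mid(6N)^\infty$ and $(s,6N)=1$. Only $c\leq4\pi N/Y$ contribute. So there are $O(N^\eps)$ values of $q$, and it suffices to treat each separately. For positive $d\equiv1\pmod4$ we have $(\frac cd)=(\frac qd)(\frac ds)$. The Chinese remainder theorem and \eqref{salie} give
\begin{equation}\label{factor}
\frac{K(qs)}{qs}=\frac{G_0(s)}{\sqrt s}\leg{Nq}s\sum_{v^2\equiv1\ (s)}e\Big(\frac{2N\bar qv}{s}\Big),
\end{equation}
where
\[
G_0(s):=\frac2q\Re\bigg(i^\ell e^{-\pi i/4}\epsilon_s\sum_{\substack{d\bmod q\\d\equiv1\ (12)}}\leg qd e\Big(\frac{N\bar s(d+\bar d)}{q}\Big)\bigg).
\]
Since $|G_0|\leq2$, we have $|K(c)|/c\leq2\tau(s)s^{-1/2}$. This proves the first bound.

Replacing $s$ by $-s$ modulo $q$ conjugates both $e^{-\pi i/4}\epsilon_s$ and the sum over $d$. Hence $G_0(-s)=(-1)^\ell G_0(s)$, and Lemma~\ref{fractions} applies to $G(s):=G_0(s)e(-2N\bar s/q)$.

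The roots $v$ in \eqref{factor} correspond to the factorizations $s=ab$ with $(a,b)=1$, by $v=1-2a\bar a$ where $a\bar a\equiv1\pmod b$. Since $\bar q/s+\bar s/q\equiv1/(qs)\pmod1$,
\[
e\Big(\frac{2N\bar qv}{s}\Big)=e\Big(\frac{2N}{qs}\Big)e\Big(-\frac{2N\bar s}{q}\Big)e\Big(-\frac{4N\overline{qa}}{b}\Big).
\]
Interchanging $a$ and $b$ replaces $v$ by $-v$. Summing over $p\in\mathcal P$ attaches the weight $\omega(s)$, which vanishes at $s=1$. So the contribution of $q$ to $\sum_p\mathcal S_p(u,1)$ is
\[
2\Re\int_0^Xf(t)\,dA(t),\qquad\text{where}\quad X:=\frac{4\pi N}{q}<N,\quad f(t):=\frac{e^{iX/t}}{\sqrt t}\,g_{u,1}\Big(\frac Xt\Big).
\]
By Lemma~\ref{vanish}, $\Re\big(\mu\int_0^Xf(t)\,dt\big)=\sqrt X\Re(\mu J)=0$. We may therefore replace $A(t)$ by $A(t)-\mu t$.

We have $f(t)\ll t^{-1/2}$, $f'(t)\ll Xt^{-5/2}$ and $f(X)=0$, and the jumps of $A$ are $O(N^\eps)$. Put $t_0:=N^{16/17}$. The range $t\leq t_0$ trivially contributes $O(t_0^{1/2}N^\eps)$. By partial summation and Lemma~\ref{fractions}, the remaining range, if there is one, contributes
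\[
\ll t_0^{\frac12}N^\eps+qXN^{-\frac1{17}+\eps}\int_{t_0}^\infty t^{-\frac32}dt\ll N^{\frac8{17}+\eps}.\qedhere
\]
\end{proof}

\section{Estimate for the coefficients of Maass cusp forms}\label{coefsec}

For $j\geq1$ and $n\neq0$ put
\[
\nu_j(n):=r_j^{\frac{\sgn n}2-1}\,\frac{|\tilde n|\,|\rho_j(n)|^2}{\ch(\pi r_j)}.
\]

\begin{prop}\label{mve}
For every integer $n\neq0$ and every $R\geq r_1/2$,
\[
\sum_{R<r_j\leq2R}\nu_j(n)\ll R+|n|^{\frac8{17}+\eps}.
\]
\end{prop}

We keep the notation $k$ and $\psi$ of Section~\ref{salsec}. The coefficients will be detected by the integrals
\[
I_j(t):=\int_0^\infty W_{\frac k2,ir_j}(y)\,\psi\Big(\frac yY\Big)y^{-\frac12-it}\frac{dy}y.
\]

\begin{lemma}\label{whittaker}
If $j\geq1$ and $1\leq Y\ll r_j^{1/3}$, then $\int_{r_j-1}^{r_j+1}|I_j(t)|^2dt\gg r_j^{k-1}/\ch(\pi r_j)$.
\end{lemma}

\begin{proof}
The function $I_j$ is entire and not identically zero, so the integral is positive. It is also continuous in $Y$. We may therefore assume that $r=r_j$ is large. By \cite[Section~13.14]{DL},
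\[
y^{-\frac12}W_{\frac k2,ir}(y)=2\Re\Big(Cy^{ir}\sum_{l\geq0}a_ly^l\Big),\qquad C:=\frac{\Gamma(-2ir)}{\Gamma(\frac{1-k}2-ir)},
\]
where $a_0=1$. Whittaker's equation gives $l(l+2ir)a_l=\frac14a_{l-2}-\frac k2a_{l-1}$, with $a_{-1}=0$. For $y\geq1$ the sum $\sigma:=\sum_{l\geq1}|a_l|y^l$ thus satisfies $\sigma\leq y^2(1+\sigma)/r$. So $\sigma\ll r^{-1/3}$ on $[Y,2Y]$.

Let $|t-r|\leq1$. The term $Cy^{ir}$ contributes $\gg|C|$ in absolute value to $I_j(t)$, because the argument of $y^{i(r-t)}$ varies by at most $\log2$ on $[Y,2Y]$. Its conjugate contributes $O(|C|/r)$, by partial integration. The other terms contribute $O(|C|r^{-1/3})$. Hence $|I_j(t)|^2\gg|C|^2\asymp r^{k-1}e^{-\pi r}$ by Stirling's formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mve}]
Let $\Sigma$ be the sum to be estimated, and put $N:=|24n-23|$. For $j\geq1$ define
\[
(k,v_j(z)):=\begin{cases}\big(-\frac12,\ \overline{u_j(24z)}\big)&\text{if }n<0,\\[2pt]
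\big(-\frac32,\ u_j^-(24z)\big)&\text{if }n>0.\end{cases}
\]
By \eqref{lower} and the expansion of $u_j$, in both cases the coefficient of $e(Nx)$ in $v_j$ has the form $b_jW_{k/2,ir_j}(4\pi Ny)$, with
\begin{equation}\label{bj}
N|b_j|^2r_j^{k-1}/\ch(\pi r_j)\asymp\nu_j(n).
\end{equation}
Let $h=1$ or $h\in\mathcal P$, and let $\Gamma_h$ consist of the matrices in $\Gamma_0(576h)$ with $d\equiv1\pmod{12}$. The stabilizer $\Gamma_\infty$ of $\infty$ in $\Gamma_h$ is generated by $\mat1101$. By \eqref{level}, $v_j(\gamma z)=(\frac cd)j(\gamma,z)^kv_j(z)$ for $\gamma\in\Gamma_h$. On $\Gamma_h\backslash\mathbb H$ the $v_j$ are orthogonal, and $\|v_j\|^2\ll h$ because $\Gamma_h$ has index $O(h)$.

Let $1\leq Y\ll R^{1/3}$. For $t\in\R$ consider the Poincar\'e series
\[
F_t(z):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_h}\leg cd j(\gamma,z)^{-k}f_t(\gamma z),\qquad
f_t(z):=(4\pi Ny)^{\frac12+it}\psi\Big(\frac{4\pi Ny}{Y}\Big)e(Nx).
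\]
It has compact support modulo $\Gamma_h$. Unfolding gives $\langle v_j,F_t\rangle=4\pi Nb_jI_j(t)$. By Bessel's inequality, Lemma~\ref{whittaker} and \eqref{bj},
\begin{equation}\label{bessel}
\frac{\Sigma}{h}\ll\frac1N\int_\R\|F_t\|^2e^{-t^2/R^2}dt.
\end{equation}

Next unfold $\|F_t\|^2$ into a sum over $\Gamma_\infty\backslash\Gamma_h/\Gamma_\infty$. The identity contributes $4\pi NC_\psi$, where $C_\psi:=\int\psi(y)^2dy/y$. A double coset with $c>0$ is specified by $c\equiv0\pmod{576h}$ and a unit $d$ modulo $c$ with $d\equiv1\pmod{12}$. For it we use the coordinates
\[
z=-\frac dc+\frac{e^{u+i\theta}}c,\qquad\gamma z=\frac ac-\frac{e^{-u-i\theta}}c,\qquad\frac{dx\,dy}{y^2}=\frac{du\,d\theta}{\sin^2\theta},
\]
in which $j(\gamma,z)=e^{i\theta}$. Its contribution is $(\frac cd)$ times
\[
\int_{\mathbb H}j(\gamma,z)^{-k}f_t(\gamma z)\overline{f_t(z)}\,\frac{dx\,dy}{y^2}
=e^{-\pi ik/2}e\Big(\frac{N(a+d)}c\Big)\frac{4\pi N}{c}\int_\R e^{-2itu}g_{u,Y}\Big(\frac{4\pi N}c\Big)du.
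\]
The last integral is real. The double cosets with $c<0$ are the inverses of these, and contribute the complex conjugates. Therefore
\[
\|F_t\|^2=4\pi N\Big(C_\psi+\int_\R e^{-2itu}\mathcal S_h(u,Y)\,du\Big).
\]
Inserting this in \eqref{bessel} and integrating over $t$, we find
\begin{equation}\label{key}
\frac\Sigma h\ll C_\psi R+\int_\R Re^{-R^2u^2}\mathcal S_h(u,Y)\,du.
\end{equation}
The right side is nonnegative as it stands, so we may sum over $h$ before taking absolute values. The weight $Re^{-R^2u^2}$ has mass $\sqrt\pi$ for every $R$.

Suppose that $R\leq N^{6/17}$ and that $N$ exceeds a suitable absolute constant. Then $|\mathcal P|\gg P/\log N$, since at most eight primes greater than $P$ divide $N$. Take $Y=1$ and sum \eqref{key} over $h\in\mathcal P$. Proposition~\ref{cancel} gives
\[
\Sigma/\log N\ll PR+N^{\frac8{17}+\eps}\ll N^{\frac8{17}+\eps}.
\]
In all other cases $N^{1/17}\ll R^{1/6}$, and we take $h=1$ and $Y=N^{1/17}$. The first bound in Proposition~\ref{cancel} then gives $\Sigma\ll R+N^{8/17+\eps}$.
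\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsec}

\begin{prop}\label{dyadic}
If $m>0>n$ and $x\geq x_0:=|mn|^{\frac{67}{136}}$, then
\[
\sum_{x<c\leq2x}\frac{S(m,n,c,\chi)}{c}\ll\big(x^{\frac16}+|mn|^{\frac{67}{272}}\big)|mn|^\eps\log2x.
\]
\end{prop}

To deduce Theorem~\ref{main}, halve the range of summation repeatedly. This produces $O(\log x)$ intervals covered by Proposition~\ref{dyadic}, and an initial segment within $c\leq2x_0$. By Lemma~\ref{trivial}, that segment contributes $O(x_0^{1/2}|mn|^\eps)=O(|mn|^{67/272+\eps})$.

\begin{proof}[Proof of Proposition~\ref{dyadic}]
Take $\phi$ as in Lemma~\ref{transform}, with
\[
U:=x^{\frac13}\qquad\text{and}\qquad Z:=4\pi\sqrt{\tilde m|\tilde n|}/x\ll|mn|^{\frac1{136}}.
\]
The weight on the left of \eqref{kuz} is then $V(c/x)$. By Lemma~\ref{trivial}, that side differs from our sum by $O(|mn|^\eps x^{1/6}\log2x)$. The right side is at most
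\[
8\sum_{j\geq1}r_j|\check\phi(r_j)|\sqrt{\nu_j(m)\nu_j(n)}
\]
in absolute value. For $R\geq r_1/2$, Cauchy--Schwarz and Proposition~\ref{mve} give
\[
\sum_{R<r_j\leq2R}r_j^{-\frac12}\sqrt{\nu_j(m)\nu_j(n)}
\ll R^{-\frac12}\big(R+m^{\frac8{17}+\eps}\big)^{\frac12}\big(R+|n|^{\frac8{17}+\eps}\big)^{\frac12}
\ll R^{\frac12}+|mn|^{\frac4{17}+\eps}.
\]
Apply Lemma~\ref{transform} and sum over $R=2^{l-1}r_1$ with $l\geq0$. The right side of \eqref{kuz} is
\[
\ll\big(1+Z^{\frac32}\big)\sum_R\min\Big(1,\frac UR\Big)\big(R^{\frac12}+|mn|^{\frac4{17}+\eps}\big)
\ll\big(1+Z^{\frac32}\big)\big(x^{\frac16}+|mn|^{\frac4{17}+\eps}\log2x\big).
\]
If $Z\leq1$ we are done. If $Z>1$, then $x^{1/6}\ll|mn|^{1/12}$, and the result follows from $\frac32\cdot\frac1{136}+\frac4{17}=\frac{67}{272}$.
\end{proof}

\end{document}
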